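\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\g}{\gamma}
\newcommand{\sst}{\subseteq}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\si}{si}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Isomorphisms of Orlik--Solomon algebras of regular matroids}
\author{Claude}
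\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a simple regular matroid. We prove that a simple matroid has the same Orlik--Solomon algebra as $M$ if and only if it is regular and the two complex arrangement complements are isomorphic as algebraic varieties. We deduce that a $4$-connected graph is determined by its Orlik--Solomon algebra. We also show that a $3$-connected graph need not be, which answers a question of Falk in the negative.
\end{abstract}

\maketitle

\section*{Introduction}

Let $M$ be a simple matroid on a finite set $E$. Its \emph{Orlik--Solomon algebra} $A(M)$ is the quotient of the exterior algebra on $E$ by the boundaries of the circuits. If $M$ is the matroid of a central arrangement of complex hyperplanes, then $A(M)$ is the cohomology ring of the complement~\cite{OS}. The isomorphism problem asks which matroids have the same algebra. Falk found line arrangements with different matroids and homotopy equivalent complements~\cite{F93}, and he introduced resonance varieties in order to tell the algebras apart~\cite{F97}. Eschenbrenner and Falk~\cite{EF} showed that $A(M)$ does not distinguish a direct sum from a parallel connection with a coloop added (see also~\cite{FP}). Further coincidences arise from these by truncation. This led Falk~\cite[Section~1]{F01} to ask the following: if two matroids are parallel-irreducible and \emph{inerectible} (that is, not proper truncations), does $A(M)\cong A(M')$ imply $M\cong M'$? On the topological side, Rybnikov~\cite{Ryb} proved that in general $A(M)$ does not even determine the fundamental group of the complement. More recently, Zharkov~\cite{Zh} recovered $A(M)$ from the Bergman fan, and Shaw and Werner~\cite{SW} studied isomorphisms of Bergman fans, among them Cremona maps that do not come from isomorphisms of matroids. We know of no earlier answer to Falk's question, and of no classification of the algebras $A(M)$ that covers all graphs.

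In this paper we solve the isomorphism problem whenever one of the two matroids is regular, in particular when it is graphic. In this case the algebra determines the complement as an algebraic variety (Theorem~\ref{main}). It determines the matroid itself under a connectivity hypothesis satisfied by all $4$-connected graphs (Theorem~\ref{rigid}). On the other hand, the answer to Falk's question is negative already for $3$-connected chordal graphs (Theorem~\ref{counter}). We do not classify the algebras of non-regular matroids.

The proof has some resemblance to the description of Lie automorphisms of incidence algebras by Fornaroli, Khrypchenko and Santulo~\cite{FKS}. They replace an automorphism by its leading part, show that this part permutes a family of intrinsically defined lines, and constrain the permutation by a condition on cycles. Their non-proper examples reverse only a part of the poset. Here the lines are spanned by vectors of rank one, the analogue of the cycle condition is a single linear relation, and the counterexamples, following their examples, reverse a part of a graph. Section~\ref{sec-prelim} fixes the notation. In Section~\ref{sec-X} we attach to $A(M)$ a projective variety, which for regular $M$ turns out to be Kapranov's visible contour~\cite{Kap,HKT}. Vectors of rank one are studied in Section~\ref{sec-rank-one}, and the main theorem is proved in Section~\ref{sec-main}. Section~\ref{sec-twists} deals with Falk's question.

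\section{Preliminaries}\label{sec-prelim}

\subsection{Matroids}\label{sub-matroids}

We follow the terminology of~\cite{Ox}. The simplification of $M$ is denoted by $\si(M)$ and the uniform matroids by $\mathsf U_{\delta,k}$. We regard $\C^E$ as an algebra under the coordinatewise product, with identity $\one$, standard basis $\{\ve_e\}$, coordinates $x_e$ and group of units $T$. The indicator vector of $F\sst E$ is $\one_F$.

A subspace $W\sst\C^E$ defines the matroid $M_W$ of the linear forms $x_e|_W$, and we say that $W$ \emph{realizes} $M_W$. A matroid is \emph{regular} if it is realized by the row space of a totally unimodular matrix. Equivalently, it has no $\mathsf U_{2,4}$-minor and is realizable over $\C$ \cite[Sections~6.5--6.6]{Ox}. Let $c(M)$ be the number of connected components of $M$ and $S(M)$ the span of their indicator vectors. Then
\begin{equation}\label{stab}
S(M_W)=\{\g\in\C^E:\g W\sst W\}.
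\end{equation}

We call a simple matroid $M$ \emph{prime} if it is connected, has rank at least $2$, and $M/e$ is connected for all $e$. For connected $M$, the last condition says that $M$ is not a parallel connection of two smaller matroids \cite[Section~7.1]{Ox}. Every simple $3$-connected matroid of rank at least $2$ is prime.

Let $M$ be connected with $|E|\ge3$. A \emph{tree decomposition} expresses $M$ as an iterated $2$-sum of matroids $M_t$, each with at least three elements, indexed by the nodes of a tree. Two adjacent nodes share one element, called a \emph{marker}. Any tree decomposition can be refined until all the $M_t$ are $3$-connected. Merging adjacent circuits and adjacent cocircuits then gives the \emph{canonical tree}, which does not depend on the choices made (\cite{CE}, \cite[Theorem~8.3.10]{Ox}). For an element $p$ of $M_t$, the \emph{branch} $E_{t,p}\sst E$ is $\{p\}$ if $p\in E$. If $p$ is a marker, it is the set of elements of $E$ beyond the corresponding edge of the tree. The branches at $t$ partition $E$.

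If $W$ realizes $M$, each marker $p$ gives a non-zero form $x_p\in W^*$, unique up to a scalar, lying in the span of the coordinates on either side of $p$. The forms $x_p$, where $p$ runs over the elements of $M_t$, have matroid $M_t$. We denote their span by $W_t^*$. The space $W^*$ is obtained from $\bigoplus_tW_t^*$ by identifying the two copies of each marker form.

\subsection{Orlik--Solomon algebras}

Let $M$ be simple of rank $r$. Write $\omega_e$ for $x_e$ viewed in $\bigwedge(\C^E)^*$, and $\omega_C$ for the product of the $\omega_e$, $e\in C$, in some order. Let $\partial$ be contraction with $\one$. Then
$$
A(M)=\bigwedge(\C^E)^*\big/I(M),\qquad I(M)=(\partial\omega_C: C\text{ is a circuit}).
$$
The top degree of $A(M)$ is $r$. The radical of $A(M)$ is its part of positive degree, and the associated graded algebra of the radical filtration is $A(M)$ itself. Hence the leading part of any algebra isomorphism $A(M')\to A(M)$ is a graded isomorphism.

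\subsection{The Gauss map}

Let $W$ realize a loopless matroid $M$ of rank $r$. Put
$$
U(W)=W\cap T,\qquad T_W=T\cap S(M),\qquad Z(W)=U(W)/T_W .
$$
The variety $Z(W)$ is the product of the projectivized complements of the components of $M$, and $U(W)\cong Z(W)\times(\C^*)^{c(M)}$. The \emph{Gauss map} sends $x\in U(W)$ to $x^{-1}W\in\Gr(r,\C^E)$. By \eqref{stab}, $T_W$ is the stabilizer of $W$ in $T$, so the Gauss map embeds $Z(W)$ in the orbit $TW$. Let $\cX(W)$ be the closure of its image. This variety is irreducible, and
\begin{equation}\label{dim}
\dim\cX(W)=r-c(M),\qquad \bigcap_{L\in\cX(W)}L=S(M).
\end{equation}

The construction is intrinsic to $Z=Z(W)$. The units of $\mathcal O(Z)$ are the non-zero scalar multiples of the monomials $x^a$ with $a\in\Z^E$ orthogonal to $S(M)$, and they generate $\mathcal O(Z)$. Put $H(Z)=\Hom(\mathcal O(Z)^\times/\C^*,\C)$. For $z\in Z$ let $G_Z(z)\sst H(Z)$ be the image of the tangent space $T_zZ$ under $v\mapsto(f\mapsto v(f)/f(z))$. Then $H(Z)$ is the sum of the subspaces in $\cX(W)$ modulo their intersection, and $G_Z([x])=x^{-1}W/S(M)$. If $M$ is simple, then $H(Z)=\C^E/S(M)$. For a product $Z=Z_1\times Z_2$ we have $H(Z)=H(Z_1)\oplus H(Z_2)$ and $G_Z=G_{Z_1}\oplus G_{Z_2}$.

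\begin{lemma}\label{product}
If $W$ realizes a simple regular matroid, then $Z(W)\cong\prod_iZ(W_i)$, where each $W_i$ realizes a prime regular matroid. The product may be empty.
\end{lemma}
\begin{proof}
We use induction on $|E|$. If $M$ is disconnected, we pass to its components. If $M$ is a single element, then $Z(W)$ is a point. If $M$ is a parallel connection at $e$, then $Z(W)$ is the slice $x_e=1$ of $U(W)$, which is the product of the corresponding slices for the two parts.
\end{proof}

For $w\in\Z^E$ let $W_w=\lim_{t\to0}t^{-w}W$, and let $M_w$ be its matroid. Explicitly, $W_w$ is the direct sum, over $k\in\Z$, of the projections to $\{e:w_e=k\}$ of the subspaces $\{x\in W:x_e=0\text{ if }w_e>k\}$. Thus $S(M_w)$ contains $w$ and $S(M)$. For $w=\one_F$ we have $M_w=M|F\oplus M/F$.

\begin{lemma}\label{limit}
\textup{(i)} Let $P$ be a smooth variety, $Y\subset P$ a prime divisor with local equation $t$, and $x:P\dashrightarrow U(W)$ a rational map. Put $w_e=\ord_Yx_e$ and $\bar x=(t^{-w}x)|_Y$. Then $\bar x$ is a rational map from $Y$ to $U(W_w)$, and the rational map $x^{-1}W$ restricts to $\bar x^{-1}W_w$ on $Y$.

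\textup{(ii)} If $\bar x\in U(W_w)$, then $\bar x^{-1}W_w\in\cX(W)$.
\end{lemma}
\begin{proof}
For (i), note that $t^{-w}x\in t^{-w}W$ and $x^{-1}W=(t^{-w}x)^{-1}(t^{-w}W)$, and let $t\to0$. For (ii), choose $x^{(k)}\in W$ vanishing where $w_e>k$ and equal to $\bar x$ where $w_e=k$. Then apply (i) to the curve $\sum_kt^kx^{(k)}$.
\end{proof}

\section{The variety of exterior quotients of $A(M)$}\label{sec-X}

Throughout this section $M$ is a simple matroid of rank $r$ on $E$.

\begin{definition}
Let $X(M)\sst\Gr(r,\C^E)$ be the set of subspaces $L$ such that the restriction map $\bigwedge(\C^E)^*\to\bigwedge L^*$ factors through $A(M)$.
\end{definition}

If $A(M)\cong A(M')$, then $M$ and $M'$ have the same rank. Moreover, transposing the degree one part of a graded isomorphism gives a linear bijection
\begin{equation}\label{g}
g:\C^E\to\C^{E'}\quad\text{with}\quad g(X(M))=X(M').
\end{equation}

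\begin{lemma}\label{X-descr}
A subspace $L\in\Gr(r,\C^E)$ lies in $X(M)$ if and only if $\one\in L$ and every basis of $M_L$ is a basis of $M$.
\end{lemma}
\begin{proof}
Suppose that the two conditions hold. Then $\omega_C|_L=0$ for every circuit $C$. Since $\one\in L$, restriction to $L$ commutes with $\partial$, so $\partial\omega_C|_L=0$.

Conversely, let $L\in X(M)$. We have $\omega_C=\pm\omega_e\,\partial\omega_C\in I(M)$ for $e\in C$, so every circuit of $M$ is dependent in $M_L$. The ideal $I(M)$ is stable under $\partial$ and contains all forms of degree $r+1$. Hence $\partial\eta|_L=0$ for every such form $\eta$. This means that $\one\wedge\bigwedge^rL=0$, that is, $\one\in L$.
\end{proof}

The next lemma is a linear version of results of Lucas~\cite{Lu} on weak maps and of Brylawski and Lucas~\cite{BL} on unique representability. We include a proof.

\begin{lemma}\label{weak}
Let $M$ be realized by the row space $W$ of a totally unimodular matrix. Let $L\in\Gr(r,\C^E)$ be such that every basis of $M_L$ is a basis of $M$. Then $L=\tau W_w$ for some $\tau\in T$ and $w\in\Z^E$. If $M_L=M$, then $L=\tau W$ for some $\tau\in T$.
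\end{lemma}
\begin{proof}
Fix a basis of $M_L$, and write $W$ and $L$ as the row spaces of $[I|D]$ and $[I|D']$ with respect to it. Then $D$ is totally unimodular, and whenever a minor of $D$ vanishes, so does the same minor of $D'$. Let $\cG\supseteq\cG'$ be the bipartite graphs on $E$ that record the non-zero entries of $D$ and $D'$. The minor of $D$ on a chordless cycle of $\cG$ lies in $\{0,\pm2\}$, so it is zero.

Call an edge of $\cG$ \emph{missing} if it is not in $\cG'$. Orient the missing edges from rows to columns, and let the other edges be traversed in both directions. We claim that no directed cycle contains a missing edge. Otherwise take a shortest such cycle. It is chordless. Indeed, a missing chord would lie on a shorter directed cycle, and any other chord would split the cycle into two shorter directed cycles. The steps from columns to rows form a perfect matching of the cycle in $\cG'$, while the other perfect matching contains a missing edge. So the corresponding minor of $D'$ is non-zero, whereas that of $D$ vanishes. This is a contradiction.

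Let $w_e$ be the number of vertices that can be reached from $e$. By the claim, $w_i>w_j$ for each missing edge $i\to j$, and $w$ is constant on the components of $\cG'$. Hence $W_w$ is the row space of $[I|D_0]$, where $D_0$ is obtained from $D$ by replacing the entries on missing edges by zero.

The matrices $D_0$ and $D'$ have the same support. A chordless cycle of $\cG'$ is also chordless in $\cG$, so the corresponding minors of $D_0$ and $D'$ both vanish. Therefore the alternating products of their entries along this cycle agree. Since the chordless cycles generate $H_1(\cG',\Z)$, the matrices differ by a rescaling of rows and columns. Thus $L=\tau W_w$. If $M_L=M$, there are no missing edges and $D_0=D$.
\end{proof}

In particular, for regular $M$ the variety $U(W)$ does not depend on the realization up to isomorphism. We denote it by $U(M)$.

\begin{proposition}\label{X-regular}
If $M$ is regular and $W$ realizes $M$, then $X(M)=\cX(W)$.
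\end{proposition}
\begin{proof}
The set $X(M)$ is closed and contains the image of the Gauss map by Lemma~\ref{X-descr}. Conversely, let $L\in X(M)$. By Lemma~\ref{weak} we may write $L=\bar x^{-1}W_w$ with $\bar x\in T$. Since $\one\in L$, we have $\bar x\in U(W_w)$, and Lemma~\ref{limit}(ii) applies.
\end{proof}

\begin{proposition}\label{reg-invariant}
Let $M$ be regular and let $M'$ be a simple matroid with $A(M)\cong A(M')$. Then $M'$ is regular, and the map \eqref{g} sends $S(M)$ onto $S(M')$.
\end{proposition}
\begin{proof}
By Proposition~\ref{X-regular} and \eqref{dim}, the variety $X(M')$ is irreducible of dimension $r-c(M)$, and the intersection of its members is $g(S(M))$.

Let $\emptyset=F_0\subset\dots\subset F_r=E'$ be a maximal chain of flats of $M'$ and $L$ the span of the $\one_{F_i}$. The bases of $M_L$ are the transversals of the sets $F_i\setminus F_{i-1}$, so $L\in X(M')$. Every basis of $M'$ is such a transversal for a suitable chain. By irreducibility, a general member $W'$ of $X(M')$ realizes $M'$.

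Such a member contains $\one$, hence $S(M')$ by \eqref{stab}. Moreover $\cX(W')\sst X(M')$. It follows from \eqref{dim} that the intersection of the members of $X(M')$ is $S(M')$. So $g(S(M))=S(M')$, and comparing dimensions gives $X(M')=\cX(W')$. In particular, $X(M')$ lies in the closure of one torus orbit, and so it meets only finitely many orbits.

Suppose that $M'$ has a $\mathsf U_{2,4}$-minor. Then there are flats $F\subset F'$, whose ranks differ by $2$, with $k\ge4$ flats $F\cup Q_1,\dots,F\cup Q_k$ strictly between them. Take a maximal chain through $F$, $F\cup Q_1$ and $F'$. In the subspace $L$ above, replace the generator $\one_{F\cup Q_1}$ by $\sum_j\lambda_j\one_{Q_j}$, with the $\lambda_j$ distinct. By Lemma~\ref{X-descr}, the new subspace still lies in $X(M')$. The cross-ratio of $\lambda_1,\dots,\lambda_4$ is an invariant of its torus orbit and takes infinitely many values, a contradiction. So $M'$ has no $\mathsf U_{2,4}$-minor. Being realizable over $\C$, it is regular.
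\end{proof}

\section{Vectors of rank one}\label{sec-rank-one}

In this section $W$ realizes a prime regular matroid $M$ with $n$ elements, and $H=\C^E/\C\one$. For $\g\in H$ put
$$
Y_\g=\{x\in W:\g x\in W\}.
$$
By \eqref{stab}, this is a proper subspace of $W$ when $\g\neq0$. We say that $\g$ has \emph{rank one} if $Y_\g$ is a hyperplane of $W$. For instance, $Y_{\ve_e}$ is the coordinate hyperplane $x_e=0$. For a node $t$ of the canonical tree, let $\Gamma_t\sst H$ be the space of vectors that are constant on each branch at $t$.

\begin{lemma}\label{rank-one}
Let $\g\in H$ have rank one. Then $\g\in\Gamma_t$ for a node $t$ such that either $M_t$ is a circuit or a cocircuit, or $\g$ is a multiple of the indicator vector of one branch at $t$.
\end{lemma}
\begin{proof}
Lift $\g$ to $\C^E$. Let $a_1,\dots,a_k$ be its values and $F_1,\dots,F_k$ its level sets. Put
$$
Y_j=\{x\in W:\g x,\dots,\g^jx\in W\},
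$$
so that $Y_0=W$ and $Y_1=Y_\g$. For $j\ge1$, multiplication by $\g$ embeds $Y_j/Y_{j+1}$ in $Y_{j-1}/Y_j$. So these quotients have dimension at most one. Let $\delta$ be the first index with $Y_\delta=Y_{\delta+1}$. Then $Y_\delta=\bigoplus_i(W\cap\C^{F_i})$ is the largest $\g$-stable subspace of $W$. If $u\in Y_{\delta-1}\setminus Y_\delta$, then $u,\g u,\dots,\g^{\delta-1}u$ is a basis of $W/Y_\delta$. Thus
$$
W=Y_\delta+\Bigl\{\sum_if(a_i)\one_{F_i}u: f\in\C[s],\ \deg f<\delta\Bigr\}.
$$
Since $M$ is connected, $\one_{F_i}u\notin Y_\delta$ for all $i$, and $\delta<k$.

If $k\ge3$, this formula gives a tree decomposition of $M$ with a node $\mathsf U_{\delta,k}$ whose branches are the $F_i$. That node is isomorphic to a minor of $M$, so $\delta\in\{1,k-1\}$. In other words, it is a cocircuit or a circuit. On passing to the canonical tree, it becomes a part of a node of the same kind, and each $F_i$ is a union of branches at that node.

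If $k=2$, then either one of the $F_i$ is a single element, or $(F_1,F_2)$ is a $2$-separation. In the first case $F_i$ is a branch. In the second case $(F_1,F_2)$ is given by an edge of some tree decomposition. This edge either survives in the canonical tree or is absorbed into a circuit or a cocircuit.
\end{proof}

The vectors $\ve_e$ span $H$ and have sum zero. We now show that any $n$ vectors of rank one with these two properties define the same arrangement, up to linear isomorphism.

\begin{proposition}\label{frame}
Let $\g_1,\dots,\g_n\in H$ be vectors of rank one which span $H$ and satisfy $\sum_j\g_j=0$. Let $\ell_j\in W^*$ have kernel $Y_{\g_j}$. Then the $\ell_j$ span $W^*$, and their matroid is isomorphic to $M$. If $M$ is $3$-connected of rank at least $3$, then the $Y_{\g_j}$ are the coordinate hyperplanes.
\end{proposition}
\begin{proof}
Since $\dim H=n-1$, any $n-1$ of the $\g_j$ are linearly independent.

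Consider an edge of the canonical tree, with sides $F$ and $F^c$, and let $H_F$ be the image of $\C^F$ in $H$. Then $\dim H_F=|F|\le n-2$ and $H_F\cap H_{F^c}=\C\one_F$. If the node $t$ is on the side of $F$, then $\Gamma_t\sst H_F$. By Lemma~\ref{rank-one}, each $\g_j$ therefore lies in $H_F$ or in $H_{F^c}$. By independence, at most $|F|$ of them lie in $H_F$ and at most $|F^c|$ lie in $H_{F^c}$. So both bounds are attained, and no $\g_j$ is a multiple of $\one_F$. Moreover, the sum of those that lie in $H_F$ belongs also to $H_{F^c}$. Hence it is a non-zero multiple of $\one_F$.

It follows that each $\g_j$ lies in exactly one $\Gamma_t$, and we say that it \emph{belongs} to $t$. Applying the count to all the edges at $t$, we see that the number of $\g_j$ belonging to $t$ equals the number of elements of $M_t$ that are not markers. There are three cases.

\textbf{Case 1.} $M_t$ is neither a circuit nor a cocircuit. By Lemma~\ref{rank-one}, the $\g_j$ belonging to $t$ are multiples of the $\ve_e$, where $e$ is a non-marker element of $M_t$. By the count, each such $e$ occurs once. So the corresponding $\ell_j$ are the forms $x_e$, up to scalars.

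\textbf{Case 2.} $M_t$ is a cocircuit. If it contained some $e\in E$, then $M/e$ would be disconnected. So all the elements of $M_t$ are markers, and no $\g_j$ belongs to $t$.

\textbf{Case 3.} $M_t$ is a circuit. Scale its forms so that $\sum_px_p=0$. A vector of $\C^E$ lies in $W$ exactly when its restriction to each branch at $t$ comes from $W$ and the resulting values $x_p$ have sum zero. Hence, if $\g\in\Gamma_t$ takes the value $\g(p)$ on $E_{t,p}$, then $Y_\g$ is the kernel of $\sum_p\g(p)x_p$. The map $\g\mapsto\sum_p\g(p)x_p$ is an isomorphism $\Gamma_t\to W_t^*$ which sends $\one_{E_{t,p}}$ to $x_p$.

Now consider the $\g_j$ belonging to $t$, together with the vectors $\one_{E_{t,p}}$ for the markers $p$ of $M_t$. Up to non-zero scalars, these are the sums of the $\g_j$ over the blocks of a partition of $\{1,\dots,n\}$. So they form a circuit, which has as many elements as $M_t$. Therefore the $\ell_j$ belonging to $t$ and the marker forms of $M_t$ form a circuit spanning $W_t^*$.

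In every case, the $\ell_j$ belonging to $t$ and the marker forms of $M_t$ span $W_t^*$ and have matroid $M_t$, under a bijection that fixes the markers. By the description of $W^*$ in Subsection~\ref{sub-matroids}, the matroid of $\ell_1,\dots,\ell_n$ is the $2$-sum of the $M_t$ along the canonical tree, which is $M$. If $M$ is $3$-connected of rank at least $3$, then the tree has a single node, and it falls under Case~1.
\end{proof}

\section{Recovering the complement}\label{sec-main}

Let $M$ be a simple regular matroid of rank $r$, and let $M'$ be a simple matroid with $A(M)\cong A(M')$. By Proposition~\ref{reg-invariant}, $M'$ is regular and $c(M')=c(M)$. Choose totally unimodular realizations $W$ and $W'$, and put $Z=Z(W)$, $Z'=Z(W')$ and $d=r-c(M)$.

The map \eqref{g} induces an isomorphism $g:H(Z)\to H(Z')$. Both Gauss maps are embeddings, so Proposition~\ref{X-regular} gives a birational map $\vf:Z\dashrightarrow Z'$ such that
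\begin{equation}\label{phi}
G_{Z'}\circ\vf=g\circ G_Z .
\end{equation}

Using Lemma~\ref{product}, write $Z=\prod_iZ(W_i)$, where $W_i$ realizes a prime regular matroid $M_i$ on a set $E_i$ with $n_i$ elements. Then $H(Z)=\bigoplus_iH_i$ with $H_i=\C^{E_i}/\C\one$. We view $Z$ as $P\setminus B$, where $P=\prod_i\PP(W_i)$ and $B$ is the union of the preimages of the coordinate hyperplanes.

\begin{lemma}\label{divisors}
Let $Y$ be a prime divisor of $P$.
\begin{enumerate}
\item[(i)] The image of $Y$ under the rational map $G_Z$ has dimension $d-1$.
\item[(ii)] If a non-zero $\g\in H(Z)$ lies in $G_Z(y)$ for general $y\in Y$, then $\g$ is a vector of rank one in some $H_i$, and $Y$ is the preimage of $\PP(Y_\g)\subset\PP(W_i)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that $Y$ meets $Z$. Then (i) holds because $G_Z$ is an embedding. If the component $\g_i\in H_i$ of $\g$ is non-zero, then $Y$ is contained in the preimage of the proper linear subspace $\PP(Y_{\g_i})$. So $Y$ equals this preimage. This can happen for only one $i$, which proves (ii).

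Now let $Y$ be given by $x_e=0$ with $e\in E_i$. By Lemma~\ref{limit}(i), the $i$-th component of $G_Z$ maps $Y$ dominantly to $\cX((W_i)_{\ve_e})$. Since $M_i/e$ is connected, the matroid of $(W_i)_{\ve_e}$ has exactly two components. Now \eqref{dim} gives (i), and it also shows that $\g\in\C\ve_e$.
\end{proof}

\begin{definition}
For a prime divisor $Y$ of $P$, let $\res_Y\in H(Z')$ be the homomorphism $f\mapsto\ord_Y\vf^*f$. We call $Y$ \emph{polar} if $\res_Y\ne0$, and we let $B'$ be the union of the polar divisors.
\end{definition}

There are finitely many polar divisors, since $\mathcal O(Z')^\times/\C^*$ is finitely generated.

\begin{lemma}\label{generate}
Let $Y$ be a prime divisor of $P$. At the generic point of $Y$, the forms $\vf^*(df/f)$ with $f\in\mathcal O(Z')^\times$ generate $\Omega^1_P(\log B')$. Moreover, $g^{-1}(\res_Y)\in G_Z(y)$ for general $y\in Y$.
\end{lemma}
\begin{proof}
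Suppose that $Y$ is not polar. Since $\mathcal O(Z')$ is generated by units, $\vf$ is a morphism to $Z'$ at the generic point of $Y$. By \eqref{phi} and Lemma~\ref{divisors}(i), it does not contract $Y$. As $\vf$ is birational and $Z'$ is smooth, $\vf$ is a local isomorphism at that point. The forms $df/f$ generate $\Omega^1_{Z'}$, and the claim follows.

Now let $Y$ be polar. Lift $\vf$ to a rational map $x':P\dashrightarrow U(W')$, and define $w$ and $\bar x$ as in Lemma~\ref{limit}(i). Then $\res_Y$ is the class of $w$, and for general $y\in Y$ we have
\begin{equation}\label{on-Y}
g(G_Z(y))=\bar x(y)^{-1}W'_w/S(M').
\end{equation}
Since $w\bar x(y)\in W'_w$, the right-hand side contains $\res_Y$.

The subspace $W'_w$ is fixed by $T_{W'}$ and by the one-parameter subgroup $t^w$. So the right-hand side of \eqref{on-Y} depends only on the values $\bar x(y)^a$ with $a\in\Z^{E'}$ orthogonal to $S(M')$ and to $w$. These are the restrictions to $Y$ of the functions $\vf^*f$, where $f$ is a unit with $\res_Y(f)=0$. By Lemma~\ref{divisors}(i), they generate a field of transcendence degree $d-1$. Hence their logarithmic differentials generate $\Omega^1_Y$ at the generic point. Adding one form $\vf^*(df/f)$ with $\res_Y(f)\ne0$, we obtain generators of $\Omega^1_P(\log Y)$.
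\end{proof}

\begin{lemma}\label{equivalent}
The divisors $B$ and $B'$ are linearly equivalent.
\end{lemma}
\begin{proof}
Let $a_1,\dots,a_N$ be a basis of $H(Z')^*$. Regard $H(Z')^*$ and $H(Z)^*$ as the spaces spanned by the logarithmic differentials of units, and put $\alpha_k=\vf^*a_k$ and $\beta_k=g^*a_k$. By \eqref{phi}, at a general point $z$ the two injections $T_zP\to\C^N$ given by $(\alpha_k)$ and $(\beta_k)$ have the same image. So there is a non-zero rational function $h$ on $P$ such that
$$
\alpha_{k_1}\wedge\dots\wedge\alpha_{k_d}=h\,\beta_{k_1}\wedge\dots\wedge\beta_{k_d}\quad\text{for all }k_1,\dots,k_d .
$$
At the generic point of every prime divisor, the forms on the left generate $\Omega_P^d(B')$ by Lemma~\ref{generate}. The products of the $\beta_k$ generate $\Omega^d_P(B)$ there, since the $\beta_k$ span the logarithmic forms of the coordinate arrangements. Hence the divisor of $h$ is $B-B'$.
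\end{proof}

\begin{proposition}\label{iso}
The map $\vf$ is an isomorphism $P\setminus B'\to Z'$, and $P\setminus B'\cong Z$. If $M$ is $3$-connected of rank at least $3$, then $B'=B$.
\end{proposition}
\begin{proof}
For polar $Y$ put $\g_Y=g^{-1}(\res_Y)$. By Lemmas~\ref{divisors}(ii) and~\ref{generate}, $\g_Y$ is a vector of rank one in some $H_i$, and $Y$ is the preimage of the hyperplane $\PP(Y_{\g_Y})$. By Lemma~\ref{equivalent}, exactly $n_i$ polar divisors come from the $i$-th factor.

For every unit $f$ of $Z'$, the divisor of $\vf^*f$ is $\sum_Y\res_Y(f)Y$. It has degree zero in each factor, and it vanishes only if $f$ is constant. Hence the $\g_Y$ coming from the $i$-th factor have sum zero and span $H_i$. By Proposition~\ref{frame}, their hyperplanes form an arrangement with matroid $M_i$. Now Lemma~\ref{weak} gives $P\setminus B'\cong Z$, and the last assertion follows from Proposition~\ref{frame}.

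Put $Z''=P\setminus B'$. The units of $Z'$ pull back to units of $Z''$, so $\vf^*$ embeds $\mathcal O(Z')$ in $\mathcal O(Z'')$. Modulo constants, both groups of units have rank $\sum_i(n_i-1)$. Thus every unit of $Z''$ has a positive power in $\vf^*\mathcal O(Z')$, and so $\mathcal O(Z'')$ is integral over $\vf^*\mathcal O(Z')$. The two rings have the same field of fractions and $Z'$ is normal, so they coincide.
\end{proof}

\begin{theorem}\label{main}
Let $M$ be a simple regular matroid and $M'$ any simple matroid. Then $A(M)\cong A(M')$ as $\C$-algebras if and only if $M'$ is regular and $U(M)\cong U(M')$ as algebraic varieties.
\end{theorem}
\begin{proof}
If the algebras are isomorphic, then $M'$ is regular and $c(M)=c(M')$ by Proposition~\ref{reg-invariant}. By Proposition~\ref{iso},
$$
U(M)\cong Z\times(\C^*)^{c(M)}\cong Z'\times(\C^*)^{c(M')}\cong U(M').
$$
The converse holds because $A(M)\cong H^*(U(M),\C)$ \cite{OS}.
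\end{proof}

The theorem also has a combinatorial form. The \emph{Bergman fan} $\Sigma(M)$ is the set of $w\in\mathbb R^E$ such that $\{e:w_e\ge k\}$ is a flat for every $k\in\mathbb R$. It is the tropicalization of $U(W)\subset T$ for any realization $W$ \cite{AK}. Furthermore, $I(M)$ consists of the forms that vanish on the linear span of every cone contained in $\Sigma(M)$ \cite{Zh}.

\begin{corollary}\label{equiv}
For simple regular matroids $M$ and $M'$, the following are equivalent.
\begin{enumerate}
\item[(i)] $A(M)\cong A(M')$.
\item[(ii)] $U(M)$ and $U(M')$ have isomorphic integral cohomology rings.
\item[(iii)] $U(M)$ and $U(M')$ are homotopy equivalent.
\item[(iv)] $U(M)$ and $U(M')$ are isomorphic varieties.
\item[(v)] Some isomorphism $\Z^E\to\Z^{E'}$ carries $\Sigma(M)$ onto $\Sigma(M')$.
\end{enumerate}
\end{corollary}
\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear, and (i)$\Rightarrow$(iv) is Theorem~\ref{main}. An isomorphism of complements identifies their groups of units. So it is the restriction of an isomorphism of the ambient tori followed by a translation, which gives (v). Finally, (v)$\Rightarrow$(i) follows from the above description of $I(M)$.
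\end{proof}

\section{Rigidity and twists}\label{sec-twists}

It remains to see when the complement determines the matroid. The Cremona maps that appear below are those considered in~\cite{SW}.

\begin{lemma}\label{indec}
Let $Z$ be the projectivized complement of a realization of a prime regular matroid, and let $Z_1$, $Z_2$ be projectivized complements of arbitrary essential arrangements. Suppose that a linear isomorphism $H(Z)\to H(Z_1)\oplus H(Z_2)$ carries the closure of the image of $G_Z$ onto that of $G_{Z_1\times Z_2}$. Then $Z_1$ or $Z_2$ is a point.
\end{lemma}
\begin{proof}
Let $\g=(\g_1,\g_2)$ with $\g_1\ne0$ and $\g_2\neq0$. By \eqref{dim}, the subspaces containing $\g$ form a set of codimension at least $2$ in the closure of the image of $G_{Z_1\times Z_2}$. On the other hand, by Lemmas~\ref{limit}(i) and~\ref{divisors}(i), each $\ve_e$ lies in a family of subspaces of codimension $1$. So each $\ve_e$ is mapped into $H(Z_1)$ or into $H(Z_2)$. The $\ve_e$ have sum zero and no proper non-empty subfamily does. Hence they are all mapped into the same summand. Since they span $H(Z)$, the other summand is zero.
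\end{proof}

\begin{theorem}\label{rigid}
Let $M$ be a $3$-connected regular matroid of rank at least $3$ such that $\si(M/e)$ is prime for all $e\in E$. If $M'$ is a simple matroid with $A(M)\cong A(M')$, then $M'\cong M$.
\end{theorem}
\begin{proof}
We keep the notation of Section~\ref{sec-main}, with $P=\PP(W)$. By Proposition~\ref{iso}, $\vf:Z\to Z'$ is an isomorphism. Let $Y_e$ be the hyperplane $x_e=0$, and let $w^e\in\Z^{E'}$ represent $\res_{Y_e}$. The map dual to $\vf^*$ on units is then an isomorphism
\begin{equation}\label{lattice}
\Z^E/\Z\one\to\Z^{E'}/\Z\one,\qquad\ve_e\mapsto w^e .
\end{equation}

By \eqref{on-Y}, $g$ maps the $(r-2)$-dimensional variety $\cX(W_{\ve_e})$ into $\cX(W'_{w^e})$. Since $w^e$ is not constant, \eqref{dim} shows that $M'_{w^e}$ has exactly two components and that this map is onto. The two components are the level sets of $w^e$. The vector $w^e$ is primitive by \eqref{lattice}, so $w^e\equiv\one_{F_e}$ modulo $\one$ for some $F_e\subset E'$. Thus $M'_{w^e}=M'|F_e\oplus M'/F_e$, and this matroid has no loops. Applying Lemma~\ref{indec} to $\si(M/e)$, we see that one of the two summands has rank $1$. So $F_e$ is either a single element or a flat of rank $r-1$.

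Let $J$ be the set of $e$ for which $F_e$ has rank $r-1$. For $e\notin J$ write $F_e=\{\theta(e)\}$. The map $\theta$ is injective, so the set $R=E'\setminus\theta(E\setminus J)$ has $|J|$ elements. For $i\in J$ put $K_i=E'\setminus F_i$, and for $a\in E'$ put $N(a)=\{i\in J:a\in K_i\}$. Choose the representatives $w^e=\one_{F_e}$ for $e\notin J$ and $w^i=-\one_{K_i}$ for $i\in J$. Then $\vf$ is given by functions $x'_a$ on $W$ which are, up to non-zero constants,
\begin{equation}\label{monomial}
x'_{\theta(e)}=x_e\prod_{i\in N(\theta(e))}x_i^{-1}\quad(e\notin J),\qquad x'_z=\prod_{i\in N(z)}x_i^{-1}\quad(z\in R).
\end{equation}
Since $\vf$ is dominant, the matroid of these functions under linear dependence is $M'$. If $J=\emptyset$, we are done, so assume that $J\ne\emptyset$.

The functions \eqref{monomial} have a common degree $-q$. Thus $|N(z)|=q$ for $z\in R$, and $|N(\theta(e))|=q+1$ for $e\notin J$. If $q=0$, then $|R|=1$ because $M'$ is simple. In this case $J=\{i\}$, the functions $x_ix'_a$ are the coordinates of $W$ up to constants, and $M'\cong M$. So let $q\ge1$. Since $M'/F_i$ has rank $1$, Lemma~\ref{limit}(i) shows that
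\begin{equation}\label{constant}
x'_a/x'_b\text{ is a non-zero constant on }Y_i\text{ for all }a,b\in K_i .
\end{equation}

We claim that $K_i$ contains at most one element of $R$. Suppose that it contains two, $z$ and $z'$. The ratio $x'_z/x'_{z'}$ is not constant on $W$, but it is constant on $Y_i$. So there are $j\in N(z)\setminus N(z')$ and $k\in N(z')\setminus N(z)$ such that $x_j$ and $x_k$ are proportional on $Y_i$. Thus $\{i,j,k\}$ is a circuit of $M$. It is also a flat, since $M$ has no $\mathsf U_{2,4}$-minor.

Put $\nu=\one_{K_i}+\one_{K_j}+\one_{K_k}$. No coordinate other than $x_k$ is a non-zero multiple of $x_j$ on $Y_i$. Hence, by \eqref{constant}, the exponents of $x_j$ and $x_k$ in $x'_a/x'_b$ have sum zero for all $a,b\in K_i$. This says that $\nu$ is constant on $K_i$. In the same way, $\nu$ is constant on $K_j$ and on $K_k$. It takes the value $2$ at $z\in K_i\cap K_j$ and at $z'\in K_i\cap K_k$, so all its values are $0$ or $2$. But $-\nu$ is the image of $\one_{\{i,j,k\}}$ under \eqref{lattice}, and $\one_{\{i,j,k\}}$ is not divisible by $2$ in $\Z^E/\Z\one$. This contradiction proves the claim.

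Now $q|R|=\sum_i|K_i\cap R|\le|J|=|R|$. So $q=1$, and $\theta$ extends to a bijection $E\to E'$ with $x'_{\theta(i)}$ proportional to $x_i^{-1}$ for $i\in J$. Let $e\notin J$ and $N(\theta(e))=\{i,j\}$. By \eqref{constant}, $x_e/x_j$ is constant on $Y_i$. Hence $x_e=\alpha x_i+\beta x_j$ with $\alpha\beta\neq0$, and $x'_{\theta(e)}$ is proportional to $\beta x_i^{-1}+\alpha x_j^{-1}$.

The functions $x_i^{-1}$, $i\in J$, are linearly independent and span all the $x'_a$, so $|J|=r$. The $x_i$, $i\in J$, span $W^*$, so they form a basis of it. By total unimodularity, $\alpha,\beta\in\{\pm1\}$, whence $(\beta,\alpha)=\pm(\alpha,\beta)$. Therefore the linear map $x_i\mapsto x_i^{-1}$ $(i\in J)$ sends each $x_e$ to a non-zero multiple of $x'_{\theta(e)}$. Thus $\theta$ is an isomorphism $M\to M'$.
\end{proof}

We write $M(G)$ for the cycle matroid of a simple graph $G$. By Whitney's theorem~\cite{Wh}, if $G$ is $3$-connected, $G'$ has no isolated vertices and $M(G)\cong M(G')$, then $G\cong G'$.

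\begin{corollary}\label{four}
Let $G$ be a $4$-connected graph. Then $M(G)$ is determined among all simple matroids by its Orlik--Solomon algebra. In particular, so is $G$ among all simple graphs without isolated vertices.
\end{corollary}
\begin{proof}
The graph $G$ and the simplifications of all the graphs $G/e$ are $3$-connected, so Theorem~\ref{rigid} applies.
\end{proof}

We now show that $4$ cannot be replaced by $3$. Let a graph $\Lambda$ be the union of two edge-disjoint subgraphs $\Lambda_1$ and $\Lambda_2$ which have exactly two vertices $a$, $b$ in common. Interchanging $a$ and $b$ in the edges of $\Lambda_2$ gives a \emph{Whitney twist} $\Lambda'$ of $\Lambda$. Let $\widehat\Lambda$ be the cone over $\Lambda$, obtained by adding a vertex adjacent to all the others. The following observation is elementary. It expresses the familiar fact that the toric arrangement of a graph is unchanged by twists.

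\begin{lemma}\label{twist}
If $\Lambda'$ is a Whitney twist of $\Lambda$, then $U(M(\widehat\Lambda))\cong U(M(\widehat{\Lambda'}))$.
\end{lemma}
\begin{proof}
Placing the apex of the cone at the origin, we have
$$
U(M(\widehat\Lambda))=\{z\in(\C^*)^{V(\Lambda)}:z_u\ne z_v\text{ for all edges }uv\text{ of }\Lambda\}.
$$
The involution $s\mapsto z_az_b/s$ of $\C^*$ interchanges $z_a$ and $z_b$. Apply it to the coordinates $z_v$ with $v\in V(\Lambda_2)\setminus\{a,b\}$, and leave the other coordinates unchanged. This is the required isomorphism.
\end{proof}

\begin{theorem}\label{counter}
For every $m\ge2$ there are $m$ chordal $3$-connected graphs on $2m+3$ vertices whose matroids are prime, inerectible and pairwise non-isomorphic, but have isomorphic complements. In particular, their Orlik--Solomon algebras are isomorphic, even over $\Z$.
\end{theorem}
\begin{proof}
Let $k=2m+1$, and let $\Lambda$ be the graph formed by a path $v_1,\dots,v_k$ and a vertex $a$ adjacent to all the $v_i$. For $m+1\le j\le2m$, let $\Lambda^{(j)}$ be the twist of $\Lambda$ along $\{a,v_j\}$ in which $\Lambda_2$ consists of the edges meeting $\{v_{j+1},\dots,v_k\}$. Each $\Lambda^{(j)}$ is a triangulated polygon. Hence its cone $G_j$ is chordal and $3$-connected, and $M(G_j)$ is prime. By Lemma~\ref{twist}, the complements $U(M(G_j))$ are all isomorphic.

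In $\Lambda^{(j)}$ the vertices $a$ and $v_j$ have degrees $j+1$ and $k-j+2$, and the other degrees are at most $3$. So the maximal degree is $j+1$, and the $\Lambda^{(j)}$ are pairwise non-isomorphic. The same is then true of their cones and, by Whitney's theorem, of the matroids $M(G_j)$.

Finally, suppose that $M(G_j)$, which has rank $k+1$, is a truncation of a matroid $M''$. The triangles of $G_j$ are non-spanning circuits, so they are circuits of $M''$. Hence the $k+1$ edges at the apex span $M''$. So $M''$ has rank $k+1$, and $M''=M(G_j)$.
\end{proof}

\begin{example}
Let $m=2$. Then $\Lambda^{(3)}$ is the square of a path on six vertices, and $\Lambda^{(4)}$ is the fan on six vertices. The cones $G_3$ and $G_4$ have $7$ vertices and $15$ edges. By the matrix-tree theorem, they have $1488$ and $1463$ spanning trees, respectively. Thus the failure of $A(M)$ to determine the Tutte polynomial, found in~\cite{EF}, persists for $3$-connected graphs.
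\end{example}

\begin{thebibliography}{99}

\bibitem{AK} F. Ardila and C. J. Klivans, The Bergman complex of a matroid and phylogenetic trees, \emph{J. Combin. Theory Ser. B} 96 (2006), 38--49.

\bibitem{BL} T. H. Brylawski and D. Lucas, Uniquely representable combinatorial geometries, in \emph{Teorie Combinatorie (Roma, 1973)}, Tomo I, Accad. Naz. Lincei, Rome, 1976, 83--104.

\bibitem{CE} W. H. Cunningham and J. Edmonds, A combinatorial decomposition theory, \emph{Canad. J. Math.} 32 (1980), 734--765.

\bibitem{EF} C. J. Eschenbrenner and M. Falk, Orlik--Solomon algebras and Tutte polynomials, \emph{J. Algebraic Combin.} 10 (1999), 189--199.

\bibitem{F93} M. Falk, Homotopy types of line arrangements, \emph{Invent. Math.} 111 (1993), 139--150.

\bibitem{F97} M. Falk, Arrangements and cohomology, \emph{Ann. Comb.} 1 (1997), 135--157.

\bibitem{F01} M. Falk, Combinatorial and algebraic structure in Orlik--Solomon algebras, \emph{European J. Combin.} 22 (2001), 687--698.

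\bibitem{FP} M. Falk and N. Proudfoot, Parallel connections and bundles of arrangements, \emph{Topology Appl.} 118 (2002), 65--83.

\bibitem{FKS} \'E. Z. Fornaroli, M. Khrypchenko and E. A. Santulo Jr., Lie automorphisms of incidence algebras, \emph{Proc. Amer. Math. Soc.} 150 (2022).

\bibitem{HKT} P. Hacking, S. Keel and J. Tevelev, Compactification of the moduli space of hyperplane arrangements, \emph{J. Algebraic Geom.} 15 (2006), 657--680.

\bibitem{Kap} M. M. Kapranov, Chow quotients of Grassmannians I, in \emph{I. M. Gelfand Seminar}, Adv. Soviet Math. 16, Part 2, Amer. Math. Soc., 1993, 29--110.

\bibitem{Lu} D. Lucas, Weak maps of combinatorial geometries, \emph{Trans. Amer. Math. Soc.} 206 (1975), 247--279.

\bibitem{OS} P. Orlik and L. Solomon, Combinatorics and topology of complements of hyperplanes, \emph{Invent. Math.} 56 (1980), 167--189.

\bibitem{Ox} J. Oxley, \emph{Matroid Theory}, 2nd ed., Oxford University Press, 2011.

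\bibitem{Ryb} G. L. Rybnikov, On the fundamental group of the complement of a complex hyperplane arrangement, \emph{Funct. Anal. Appl.} 45 (2011), 137--148.

\bibitem{SW} K. Shaw and A. Werner, On the birational geometry of matroids, \emph{Comb. Theory} 3 (2023).

\bibitem{Wh} H. Whitney, 2-isomorphic graphs, \emph{Amer. J. Math.} 55 (1933), 245--254.

\bibitem{Zh} I. Zharkov, The Orlik--Solomon algebra and the Bergman fan of a matroid, \emph{J. G\"okova Geom. Topol.} 7 (2013), 25--31.

\end{thebibliography}

\end{document}
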